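\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sk}{\mathrm S_k}
\newcommand{\Harm}{\mathrm H_m^h}
\newcommand{\bg}{\mathbf g}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\q}{\operatorname{q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\Rep}{\operatorname{Re}}

\newcommand{\mainTheorem}{There is an absolute constant $C$, and for every $m\geq5$ a constant $C_m$, with the following property. Let $\D$ be a discriminant form of level $N$ and $\LL$ a non-empty set of marked lattices in $I\!I_{m,0}(\D)$, for example a single one. Then
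\[ \Theta_k(\LL)=\Sk(\LL) \]
for all $k\in m/2+\Z$ with $k\geq C_mN^C$.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf The basis problem for the Weil representation\\[2mm] with a single lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}
\begin{center}
\begin{minipage}{.8\textwidth}
{\small Let $L$ be a positive-definite even lattice of rank $m\geq5$ and level $N$. In every weight beyond a fixed power of $N$ we determine which cusp forms for the Weil representation are harmonic theta series of $L$. They are the forms whose primitive Fourier coefficients vanish wherever the dual lattice has no primitive vector. The discriminant form and the parity of $m$ are arbitrary. We show that the statement fails in rank $4$ and that a power of $N$ is needed. In the situation of M\"uller's solution of the basis problem it follows that each lattice of the genus already generates a subspace of bounded codimension.}
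\end{minipage}
\end{center}

\vspace*{8mm}
\begin{tabular}{rl}
1 & Introduction\\
2 & Modular forms for the Weil representation\\
3 & Primitive Fourier coefficients\\
4 & Zonal theta series\\
5 & Comparison of two lattices in a genus\\
6 & The space of theta series\\
7 & Applications
\end{tabular}
\vspace*{6mm}

\section{Introduction}

The basis problem asks which modular forms are linear combinations of theta series. For newforms on $\Gamma_0(N)$ it was studied by Eichler \cite{E} and Waldspurger \cite{Wal}, and for Siegel cusp forms of square-free level by B\"ocherer, Katsurada and Schulze-Pillot \cite{BKS}. The vector valued version is due to M\"uller \cite{M}. It also enters the study of Picard groups of orthogonal modular varieties in \cite{HLMY}.

Let $\D$ be a discriminant form, and let $I\!I_{m,0}(\D)$ be the genus of positive-definite even lattices of rank $m$ with discriminant form isomorphic to $\D$. A \emph{marked lattice} is a lattice $L$ in this genus together with an isometry $L'/L\cong\D$. For $P$ in the space $\Harm$ of harmonic polynomials of degree $h$, the series
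\[ \theta_{L,P}(\tau)=\sum_{\lambda\in L'}P(\lambda)\,e(\q(\lambda)\tau)\,e^{\lambda+L} \]
is a $\C[\D]$-valued modular form of weight $k=m/2+h$ for the Weil representation. It lies in the space $\Sk(\D)$ of cusp forms if $h>0$. For a set $\LL$ of marked lattices let $\Theta_k(\LL)$ be the span of the $\theta_{L,P}$ with $L\in\LL$ and $P\in\Harm$. M\"uller's main theorem states that $\Sk(\D)\subset\Theta_k(\LL)$ for all $k\geq m/2$ if $m>6$ is even, the lattices split a hyperbolic plane over every $\Z_p$, and $\LL$ consists of \emph{all} marked lattices of the genus. The last hypothesis is built into the proof, since the Siegel--Weil formula only describes the average over the genus. In this paper we remove all three hypotheses in large weight.

An individual lattice has an evident obstruction. We call $x=(\gamma,n)$ with $\gamma\in\D$ and $0<n\in\q(\gamma)+\Z$ an \emph{index}, and we put $dx=(d\gamma,d^2n)$. The \emph{type} of a non-zero $\lambda\in L'$ is the index $(\lambda+L,\q(\lambda))$. For $f\in\Sk(\D)$ with Fourier coefficients $c_f(x)$ define the \emph{primitive coefficients}
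\[ c_f^*(x)=\sum_{d\geq1}\mu(d)\,d^h\sum_{dz=x}c_f(z). \]
If $f=\theta_{L,P}$, then by M\"obius inversion $c^*_f(x)$ is the sum of $P(\lambda)$ over the primitive vectors $\lambda$ of $L'$ of type $x$. Let $\RR(\LL)$ be the set of types of primitive vectors of the lattices $L'$ with $L\in\LL$. For $h>0$ the space $\Theta_k(\LL)$ is then contained in
\[ \Sk(\LL)=\{f\in\Sk(\D)\mid c_f^*(x)=0\text{ for all }x\notin\RR(\LL)\}. \]
Our main result, Theorem \ref{thm:main}, says that there is no other obstruction:

\medskip
{\em\mainTheorem}
\medskip

Neither remaining hypothesis can be dropped. For the lattice $A_2(3)\oplus A_2(3)$ of rank $4$ the two spaces differ in infinitely many weights (Proposition \ref{prp:rank4}), so the bound $m\geq5$ is optimal. For $8\mid m$ there are lattices of arbitrarily large prime level $N$ for which they differ in weights of size $N^{m/(m-3)}$ (Proposition \ref{prp:weight}), so the threshold has to grow like a power of $N$. We have not optimized the exponent $C$. We also do not know whether the theorem holds in rank $4$ under the local splitting hypothesis.

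We now describe the proof. Let $T_L$ be the suitably normalized operator $f\mapsto\sum_i(f,\theta_{L,P_i})\theta_{L,P_i}$, where $(P_i)$ is an orthonormal basis of $\Harm$. Its average $\Phi$ over the genus is the operator of \cite{M} up to a scalar. Suppose that $f\in\Sk(\LL)$ has norm $1$ and is orthogonal to $\Theta_k(\LL)$. First, a discrete maximum principle on the set of indices bounds $(\Phi f,f)$ from below, uniformly in $k$. Secondly, by pairing $f$ with theta series of zonal polynomials, we show that its Fourier coefficients of small index are small. Thirdly, we show that for such $f$ the number $(T_Lf,f)$ is almost independent of $L$. As it vanishes for $L\in\LL$, this is a contradiction.

For the third step we truncate the difference of two Siegel theta series of genus $2$ along the one-dimensional cusps. The part removed unfolds to a sum over the Fourier coefficients of $f$. The bounded part is handled by averaging a test vector, in the spirit of Bernstein and Reznikov \cite{BR}. In rank $5$ both estimates are borderline. There we need Iwaniec's bound \cite{Iw1} for the first, and the equidistribution theorem of Eskin and McMullen \cite{EM} for the second.

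As applications we compute the codimension of $\Theta_k(\LL)$ under M\"uller's local hypothesis, and we obtain a version of Waldspurger's theorem for one lattice.

Sections \ref{sec:forms} and \ref{sec:primitive} contain the facts on Fourier coefficients that we need. Section \ref{sec:zonal} treats zonal theta series and $\Phi$, and Section \ref{sec:comparison} compares the operators $T_L$. The main theorem and the two counterexamples are proved in Section \ref{sec:space}, and the applications in Section \ref{sec:applications}.

\section{Modular forms for the Weil representation}\label{sec:forms}

In this section we fix the notation and collect bounds for Fourier coefficients.

\subsection*{Notation}

We fix a non-empty genus $I\!I_{m,0}(\D)$ of level $N$, with $m\geq5$ except in Proposition \ref{prp:rank4}. We put
\[ \kappa=m/2,\qquad k=\kappa+h,\qquad \delta=m/400. \]
The letters $C,c$ denote positive absolute constants, and $C_m,c_m$ positive constants depending only on $m$. They may change from line to line. We write
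\[ X\ll Y\ \text{ or }\ X=O(Y)\qquad\text{for}\qquad |X|\leq C_mN^{Cm}\,Y, \]
and $X\ll_mY$ for $|X|\leq C_mY$. Thus $|\D|\leq N^m\ll1$, and an inequality $1\ll k^{-cm}$ forces $k\leq C_mN^C$.

Fix a marked lattice $L$ and put $V=L\otimes\Q$ and $L_p=L\otimes\Z_p$. The group $\Ort(L_p)$ surjects onto the orthogonal group of $L_p'/L_p$ \cite[Theorem 1.9.5]{N}. Hence every marked lattice of the genus is isomorphic to some $gL$ with $g\in\Ort(V)(\A_f)$. We write $\E_M$ for the average over $M=gL$ with respect to the invariant probability measure on $\Ort(V)(\Q)\backslash\Ort(V)(\A_f)$. On $V_\R$ we put $|u|^2=(u,u)=2\q(u)$.

The Weil representation $\rho_\D$ of $\Gamma=\mathrm{Mp}_2(\Z)$ is given on the standard generators by
\[ \rho_\D(T)e^\gamma=e(\q(\gamma))e^\gamma,\qquad \rho_\D(S)e^\gamma=\frac{e(-m/8)}{\sqrt{|\D|}}\sum_{\beta\in\D}e(-(\gamma,\beta))e^\beta . \]
Let $y$ be the imaginary part of $\tau$ and $\mathcal F$ the standard fundamental domain. The Petersson product $(f,g)$ is the integral of $\langle f,g\rangle y^{k-2}$ over $\mathcal F$ with respect to Lebesgue measure.

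\subsection*{Fourier coefficients}

Let $\I$ be the set of indices. For $x=(\gamma,n)$ we put $|x|=n$, which lies in $N^{-1}\Z_{>0}$. We normalize the Fourier coefficients by
\[ a_f(x)=\beta_k^{-1}|x|^{-(k-1)/2}c_f(x),\qquad \beta_k=(4\pi)^{(k-1)/2}\,\Gamma(k-1)^{-1/2}. \]
For $f\in\Sk(\D)$ we have $a_f(-x)=(-1)^ha_f(x)$. For any Fourier series $f$ supported on $\I$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\int_{y_0}^\infty\!\!\int_0^1|f(\tau)|^2y^{k-2}\,\mathrm d(\Rep\tau)\,\mathrm dy=\sum_{x}|a_f(x)|^2w_{y_0}(|x|),\qquad w_{y_0}(n)=\frac{\Gamma(k-1,4\pi ny_0)}{\Gamma(k-1)}.
\end{equation}

\begin{lem}\label{lem:meansquare}
For $k\geq2$, $f\in\Sk(\D)$ and $X>0$ we have $\sum_{|x|\leq X}|a_f(x)|^2\leq C(1+X/k)\|f\|^2$.
\end{lem}
\begin{proof}
The domain in \eqref{eq:parseval} covers $\mathcal F$ at most $1+10/y_0$ times \cite[Lemma 2.10]{Iw2}. For $y_0=k/(100X)$ and $n\leq X$ we have $w_{y_0}(n)\geq c$.
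\end{proof}

\begin{lem}\label{lem:pointwise}
For $k\geq2$ and $f\in\Sk(\D)$ we have $|a_f(x)|\leq C_kN^{C_k}|x|^{0.22}\|f\|$, where $C_k$ depends only on $k$.
\end{lem}
\begin{proof}
Let $\|f\|=1$. In this proof we ignore factors $C_kN^{C_k}$, and $\epsilon>0$ is small and fixed. After replacing $\tau$ by $N\tau$, each component of $f$ is a sum of cusp forms $\sum c(n)e(n\tau)$ with character on $\Gamma_0(4N^2)$. For integral $k$ we use Deligne's bound in the form of \cite{SY}: $|c(n)|$ is at most $n^{(k-1)/2+\epsilon}$ times the Petersson norm, up to a factor polynomial in the level.

Let $k$ be half-integral and $t$ square-free. Iwaniec's bound, in the version for arbitrary level and character of \cite[Theorem 1]{Wai}, gives
\[ |c(td^2)|\leq(td^2)^{(k-1)/2+\epsilon}\,t^{3/14}d^{1/2}. \]
Put $K=t^{(k-1)/2+3/14+\epsilon}$. The Shimura lift $F_t$ has coefficients $\sum_{e\mid d}\chi_t(e)e^{k-3/2}c(td^2/e^2)$ with a Dirichlet character $\chi_t$, and these are at most $Kd^k$. It is a cusp form of weight $2k-1$ with character on $\Gamma_0(2N^2)$, for every $t$ \cite{Sh1,Ci}. By Schwarz's lemma at each cusp, $y^{k-1/2}|F_t|$ attains its maximum at a point with $y\geq(C_kN)^{-C}$. Hence $\|F_t\|\leq K$. By the integral weight case the coefficients of $F_t$ are at most $Kd^{k-1+\epsilon}$. M\"obius inversion gives $|c(td^2)|\leq Kd^{k-1+2\epsilon}$, which suffices since $3/14<0.22$.
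\end{proof}

\begin{cor}\label{cor:difference}
For marked lattices $L,M$ the form $g=\theta_{L,1}-\theta_{M,1}$ is a cusp form with
\[ c_g(x)\ll|x|^{\kappa/2}\qquad\text{and}\qquad c_g(x)\ll|x|^{\kappa-3/2-2\delta}. \]
\end{cor}
\begin{proof}
The constant terms cancel, and non-zero vectors of $L'$ and $M'$ have $\q\geq1/N$. Hence $y^{\kappa/2}|g|\ll1$ on $\mathcal F$, and so everywhere. Hecke's argument gives the first bound, which implies the second for $m\geq7$. For $m=5,6$ the second follows from Lemma \ref{lem:pointwise}, as $\|g\|\ll1$.
\end{proof}

\section{Primitive Fourier coefficients}\label{sec:primitive}

In this section we prove two inequalities for functions on $\I$ that do not involve the weight. For $d\geq1$ let
\[ (U_da)(x)=a(dx),\qquad (S_da)(x)=\sum_{dz=x}a(z). \]
Both families are completely multiplicative in $d$, and $U_d$ commutes with $S_e$ if $(d,e)=1$. On $\ell^2(\I)$ the operators $U_d$ and $S_d$ are adjoint and of norm at most $|\D|^{1/2}$. With $t_p=p^{1-\kappa}$ we put
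\[ A=\sum_{d\geq1}d^{1-\kappa}U_d=\prod_p(1-t_pU_p)^{-1},\qquad B=\sum_{d\geq1}\mu(d)d^{1-\kappa}S_d=\prod_p(1-t_pS_p). \]
They have norm $O(1)$ on $\ell^2(\I)$, and $A^*=B^{-1}$. By definition
\[ Ba_f(x)=\beta_k^{-1}|x|^{-(k-1)/2}c_f^*(x). \]

Let $\RR_p$ be the set of indices $(\gamma,n)$ such that $\q(u)=n$ for some $u\in\gamma+L_p$ with $u\notin pL_p'$. It depends only on the genus. For $p\nmid d$ we have $x\in\RR_p$ if and only if $dx\in\RR_p$. We put $\RR_\loc=\bigcap_p\RR_p$, so that $\RR(\LL)\subset\RR_\loc$. Let $r_M^*(x)$ be the number of primitive vectors of type $x$ in $M'$, and let $r^*(x)=\E_M\,r_M^*(x)$.

\begin{lem}\label{lem:density}
For $x\in\RR_\loc$ we have $r^*(x)\gg|x|^{\kappa-1}$.
\end{lem}
\begin{proof}
If $u\in L_p'\setminus pL_p'$, then $(u,L_p)=\Z_p$. By Hensel's lemma the local densities can therefore be computed modulo $p$, and Siegel's formula for $x=(\gamma,n)$ reads
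\begin{equation}\label{eq:siegel}
\begin{split}
r^*(x)&=\frac{(2\pi)^\kappa n^{\kappa-1}}{\Gamma(\kappa)\sqrt{|\D|}}\prod_p\sigma_p(x),\\
\sigma_p(x)&=p^{1-m}\,\#\{u\in(\gamma+L_p)/pL_p\mid u\notin pL_p',\ \q(u)\in n+p\Z_p\}.
\end{split}
\end{equation}
For $x\in\RR_p$ we have $\sigma_p(x)\geq p^{1-m}$. For $p\nmid N$ we are counting non-zero points on a level set of a non-degenerate quadratic form over $\mathbb F_p$, so that $|\sigma_p(x)-1|\leq Cp^{1-\kappa}$.
\end{proof}

Let $o(x)$ be the order of $\gamma$, which divides $N$, and let $\langle x\rangle=o(x)^2|x|$. Then
\begin{equation}\label{eq:height}
\langle px\rangle=\langle x\rangle\ \text{ if }p\mid o(x),\qquad \langle px\rangle=p^2\langle x\rangle\ \text{ if }p\nmid o(x).
\end{equation}
Put $\phi(x)=\langle x\rangle^{2/9}o(x)^{1-\kappa}$. Let $\mathcal C$ be the Banach space of functions $a$ on $\I$ with $a/\phi\to0$ at infinity, with norm $\sup|a|/\phi$. It contains every $a_f$ by Lemma \ref{lem:pointwise}. On $\mathcal C$ the operators $U_d,S_d$ have norm $O(d^{4/9})$. Since $1-\kappa+4/9<-1$, the operators $A^{\pm1}$ and $B^{\pm1}$ have norm $O(1)$ there, also after omitting one Euler factor.

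\begin{lem}\label{lem:maximum}
Let $0\neq a\in\mathcal C$, and suppose that $Ba$ vanishes outside $\RR_\loc$. Then $|Aa|/\phi$ attains its maximum at a point of $\RR_\loc$.
\end{lem}
\begin{proof}
Put $u=Aa$ and $\Delta_p=(1-t_pS_p)(1-t_pU_p)$. Then $Ba=BA^{-1}u$ is obtained from $\Delta_pu$ by applying the Euler factors at the other primes. Their product is invertible and commutes with multiplication by the characteristic function of $\RR_p$. Hence $\Delta_pu$ vanishes outside $\RR_p$. Explicitly,
\[ \Delta_pu(x)=\bigl(1+t_p^2\,\#\{z\mid pz=x\}\bigr)u(x)-t_pu(px)-t_p\sum_{pz=x}u(z). \]
By \eqref{eq:height}, $(1-t_pU_p)\phi(x)$ is $0$ if $p\mid o(x)$ and $(1-t_pp^{4/9})\phi(x)$ otherwise. If $p\mid o(x)$, then $p\mid o(z)$ whenever $pz=x$, and so $\Delta_p\phi(x)=0$. If $p\nmid o(x)$, then at most one such $z$ has $p\nmid o(z)$, and so
\[ \Delta_p\phi(x)\geq(1-t_pp^{4/9})(1-t_pp^{-4/9})\phi(x)>0. \]

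Normalize $\max|u|/\phi=1$, and choose $x$ with $|u(x)|=\phi(x)$ and $o(x)$ minimal. Suppose that $x\notin\RR_p$. From $\Delta_pu(x)=0$ and the triangle inequality we get
\[ \Delta_p\phi(x)\leq-t_p\bigl(\phi(px)-|u(px)|\bigr)\leq0. \]
Thus $p\mid o(x)$ and $|u(px)|=\phi(px)$. This contradicts the minimality of $o(x)$.
\end{proof}

The second inequality is a weighted form of the identity $A^*B=1$.

\begin{lem}\label{lem:positive}
For every finitely supported function $a$ on $\I$ we have
\[ \Rep\sum_x\langle x\rangle^{-\delta}Ba(x)\overline{Aa(x)}\geq\frac12\sum_x\langle x\rangle^{-\delta}|a(x)|^2. \]
\end{lem}
\begin{proof}
Let $W$ be multiplication by $\langle x\rangle^{-\delta/2}$. The operators $B^{\pm1}$ act on all functions on $\I$, since their values are finite sums. The sum on the left is the $\ell^2$-product of $KWa$ with $Wa$, where $K=(W^{-1}B^{-1}W)(WBW^{-1})$.

Write $S_p=S_p'+S_p''$, where $S_p'$ sums over the $z$ with $p\mid o(z)$ and $S_p''$ over the others. Then $S_p'S_p''=0$, the operator $S_p''$ has norm at most $1$ on $\ell^2(\I)$, and operators at different primes commute. By \eqref{eq:height},
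\[ W^{\pm1}(1-t_pS_p)W^{\mp1}=1-t_pS_p'-t_pp^{\mp\delta}S_p''=(1-t_pS_p')(1-t_pp^{\mp\delta}S_p''). \]
Hence $K=\prod_p(1-t_pp^{\delta}S_p'')^{-1}(1-t_pp^{-\delta}S_p'')$. This is a power series in the $S_p''$ with non-negative coefficients, so
\[ \|K-1\|\leq\frac{\zeta(\kappa-1-\delta)}{\zeta(\kappa-1+\delta)}-1\leq\exp\Bigl(\frac{2\delta}{\kappa-2-\delta}\Bigr)-1<\frac12.\qedhere \]
\end{proof}

\section{Zonal theta series}\label{sec:zonal}

In this section we pair a cusp form with the theta series of a zonal polynomial. We do this approximately for one lattice and exactly for the genus. From now on $h\geq1$.

Let $G_h$ be the Gegenbauer polynomial of degree $h$ and parameter $\kappa-1$, normalized by $G_h(1)=1$. By \cite[Theorem 7.32.2]{Sz},
\begin{equation}\label{eq:gegenbauer}
G_h(\cos\vartheta)\ll_m(k\sin\vartheta)^{1-\kappa}\qquad(0<\vartheta<\pi).
\end{equation}
For $0\neq\lambda\in V$ define $P_\lambda\in\Harm$ by $P_\lambda(u)=\beta_k\q(u)^{h/2}G_h(\cos\angle(u,\lambda))$. The normalized coefficient of $\theta_{M,P_\lambda}$ at $z\in\I$ is
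\begin{equation}\label{eq:zonalcoeff}
|z|^{(1-\kappa)/2}\sum_{\mu\in M'\text{ of type }z}G_h(\cos\angle(\mu,\lambda)).
\end{equation}
Choose a basis $(P_i)$ of $\Harm$ such that the functions $P_i(u)e^{-\pi|u|^2}$ are orthonormal in $L^2(V_\R)$. The addition theorem for spherical harmonics gives
\begin{equation}\label{eq:addition}
\sum_iP_i(u)\overline{P_i(\lambda)}=\nu_k\beta_k\q(\lambda)^{h/2}P_\lambda(u),\qquad \nu_k=\frac{4\pi\Gamma(\kappa)}{(2\pi)^\kappa}\,\frac{\dim\Harm}{k-1}\asymp_mk^{m-3}.
\end{equation}
We define positive semi-definite operators on $\Sk(\D)$ by
\[ T_Mf=\nu_k^{-1}\sum_i(f,\theta_{M,P_i})\,\theta_{M,P_i},\qquad \Phi=\E_M\,T_M. \]

\begin{lem}\label{lem:zonal}
Let $\lambda\in M'$ be primitive of type $x$ with $|x|\leq\sqrt k$, and let $f\in\Sk(\D)$. Then
\[ (f,\theta_{M,P_\lambda})=2|x|^{(1-\kappa)/2}\sum_{d\geq1,\ |dx|\leq\sqrt k}d^{1-\kappa}a_f(dx)+O\bigl(|x|^{Cm}k^{-\delta}\|f\|\bigr). \]
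\end{lem}
\begin{proof}
Write $\theta_{M,P_\lambda}=\theta'+\theta''$, where $\theta'$ collects the vectors $d\lambda$ with $0\neq d\in\Z$ and $|dx|\leq\sqrt k$.

We first bound $\theta''$. Let $\mu\mapsto\mu^\perp$ be the projection to $\lambda^\perp$. By \eqref{eq:gegenbauer}, a vector $\mu\notin\Z\lambda$ contributes $O(k^{1-\kappa}\q(\mu^\perp)^{(1-\kappa)/2})$ to \eqref{eq:zonalcoeff}. The product $(\mu,\lambda)\in N^{-1}\Z$ takes $O(|x|^{1/2}|z|^{1/2})$ values, and each value determines $\q(\mu^\perp)\leq|z|$. The form $4N^2|x|\q$ is integer valued on the projection of $M'$, which has rank $m-1$.

A positive integer valued form of rank $m-1$ represents $l$ at most $C_{m,\epsilon}\,l^{\kappa-3/2+\epsilon}$ times, uniformly in the form. To see this, take a reduced basis of the lattice generated by the solutions, fix all but two coordinates and use the divisor bound. So the vectors outside $\Z\lambda$ contribute $O(|x|^{Cm}k^{1-\kappa}|z|^{(\kappa-1)/2+\epsilon})$ to \eqref{eq:zonalcoeff}. We take $\epsilon=1/10$. Since $w_{1/2}(n)\ll_m(1+n/k)^{-2m}$, equation \eqref{eq:parseval} shows that the integral of $|\theta''|^2y^{k-2}$ over $\mathcal F$ is
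\[ \ll|x|^{Cm}k^{2-\kappa+2\epsilon}+\sum_{|dx|>\sqrt k}|dx|^{1-\kappa}\ll|x|^{Cm}k^{-2\delta}. \]

For $\theta'$ we note that $1-w_1(n)\leq(4\pi n)^{k-1}/\Gamma(k)\ll_mk^{-m}$ if $n\leq\sqrt k$. By \eqref{eq:parseval} the part of $\mathcal F$ with $y<1$ therefore contributes $O(k^{-m/2}\|f\|)$ to $(f,\theta')$. The part with $y>1$ contributes
\[ 2\sum_{d\geq1,\ |dx|\leq\sqrt k}|dx|^{(1-\kappa)/2}a_f(dx)\,w_1(|dx|), \]
and by Lemma \ref{lem:meansquare} we may replace $w_1$ by $1$.
\end{proof}

The next identity is an unfolding of the type introduced by Shimura \cite{Sh2}. We use the Siegel--Weil formula for a positive-definite space $W$ of dimension at least $4$. It states that the average over $\Ort(W)(\Q)\backslash\Ort(W)(\A)$ of a theta series of genus $1$ equals the associated Eisenstein series. For $\dim W>4$ the latter converges \cite{W}. For $\dim W=4$ one inserts a factor $y^s$; the continuation is holomorphic at $s=0$ and has the required value there \cite{KR}.

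\begin{prp}\label{prp:genus}
For $f\in\Sk(\D)$ and $x\in\I$ we have $Ba_{\Phi f}(x)=2|x|^{1-\kappa}r^*(x)\,Aa_f(x)$.
\end{prp}
\begin{proof}
By \eqref{eq:addition},
\[ Ba_{\Phi f}(x)=|x|^{(1-\kappa)/2}\,\E_M\sum_\lambda(f,\theta_{M,P_\lambda}), \]
where $\lambda$ runs through the primitive vectors of type $x$ in $M'$. By Witt's theorem the vectors $\lambda\in V$ with $\q(\lambda)=|x|$ form one orbit under $\Ort(V)(\Q)$. With $W=\lambda^\perp$, the right-hand side thus unfolds to an integral over $\Ort(W)(\Q)\backslash\Ort(V)(\A_f)$. It is therefore unchanged if $\theta_{M,P_\lambda}$ is replaced by the average $\theta^\natural$ of $\theta_{gM,P_\lambda}$ over $g\in\Ort(W)(\Q)\backslash\Ort(W)(\A_f)$.

Each component of $\theta_{M,P_\lambda}$ is a finite sum of products of a theta function of $\Q\lambda$ and a theta function of $W$. The archimedean Schwartz function of the second factor is $\Ort(W_\R)$-invariant. We apply the Siegel--Weil formula to the second factor and move the first, which is automorphic, inside the Eisenstein series. This shows that $\theta^\natural$ is the value at $s=0$ of
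\[ \sum_{g\in\Gamma_\infty\backslash\Gamma}\rho_\D(g)^{-1}\Bigl(y^s\sum_{d\in\Z}P_\lambda(d\lambda)\,e(d^2\q(\lambda)\tau)\,e^{d\lambda+M}\Bigr)\Big|_kg, \]
where $\Gamma_\infty$ is the full stabilizer of $\infty$. For large real $s$ the Petersson product of $f$ with this series unfolds to
\[ 2|x|^{(1-\kappa)/2}\,\frac{\Gamma(k-1+s)}{\Gamma(k-1)}\sum_{d\geq1}d^{1-\kappa}(4\pi|dx|)^{-s}a_f(dx). \]
By Lemma \ref{lem:pointwise} this converges absolutely in a half-plane containing $s=0$. Analytic continuation gives $(f,\theta^\natural)=2|x|^{(1-\kappa)/2}Aa_f(x)$.
\end{proof}

Let $\Sk^\loc$ be the space of $f\in\Sk(\D)$ such that $c_f^*$ vanishes outside $\RR_\loc$. In the situation of \cite{M} it equals $\Sk(\D)$, and the injectivity of $\Phi$ is proved there. We need a lower bound that is uniform in the weight.

\begin{prp}\label{prp:gap}
For $f\in\Sk^\loc$ we have $(\Phi f,f)\gg\|f\|^2$.
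\end{prp}
\begin{proof}
The image of $\Phi$ lies in $\Sk^\loc$, so we may assume that $f\neq0$ and $\Phi f=\eta f$ with $\eta\geq0$. Proposition \ref{prp:genus} and Lemmas \ref{lem:density} and \ref{lem:maximum} give $\eta\|Ba_f\|_{\mathcal C}\gg\|Aa_f\|_{\mathcal C}$. Since $B$ and $A^{-1}$ have norm $O(1)$ on $\mathcal C$, we get $\eta\gg1$.
\end{proof}

\section{Comparison of two lattices in a genus}\label{sec:comparison}

In this section we show that $T_L-T_M$ essentially only sees Fourier coefficients of small index. We put
\[ [f]^2=\sum_x|a_f(x)|^2\,|x|^{-1/2-\delta}\,(1+|x|/k^2)^{-2}. \]

\begin{prp}\label{prp:comparison}
Let $L,M$ be marked lattices and $f\in\Sk(\D)$ with $\|f\|=1$. Then
\[ ((T_L-T_M)f,f)\ll[f]^2+k^{-cm}. \]
\end{prp}

\subsection*{The doubling identity}

Let $G=\mathrm{Mp}_2(\R)$ and $\mathbf G=\mathrm{Mp}_4(\R)$ act on Schwartz functions on $V_\R$ and $V_\R^2$ by the Weil representation $\omega$ (see \cite{Fo}). Let $\varphi_0(u,u')=e^{-\pi(|u|^2+|u'|^2)}$. Suppose that $\bg\in\mathbf G$ maps $iI_2$ to $S+iY$. Then for $\underline u\in V_\R^2$ and row vectors $v_1,v_2\in\R^2$,
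\begin{equation}\label{eq:gaussian}
|\omega(\bg)\varphi_0(\underline u)|=\det(Y)^{\kappa/2}e^{-\pi\tr(Y(\underline u,\underline u))},\qquad |(v_1,v_2)\bg|^2=Y[v_1]+Y^{-1}[v_1S+v_2].
\end{equation}
We put
\[ \theta_M(g;\varphi)=\sum_{\lambda\in M'}\omega(g)\varphi(\lambda)\,e^{\lambda+M},\qquad \theta^{(2)}_M(\bg)=\sum_{\lambda,\mu\in M'}\omega(\bg)\varphi_0(\lambda,\mu)\,e^{\lambda+M}\otimes e^{\mu+M}. \]
The second function transforms on the left under $\mathrm{Mp}_4(\Z)$ by the unitary Weil representation $\rho^{(2)}_\D$ of genus $2$. We call functions on $\mathbf G$ with this transformation law \emph{automorphic}. Their absolute values are functions on $\mathcal X=\mathrm{Sp}_4(\Z)\backslash\mathrm{Sp}_4(\R)$.

Let $\iota:G\times G\to\mathbf G$ be the homomorphism with $\omega(\iota(g,g'))=\omega(g)\otimes\overline{\omega(g')}$. Here $g$ acts on the first and third coordinate of $\R^4$, and $g'$, with its off-diagonal entries negated, on the second and fourth. Let $\mathcal Y=(\Gamma\backslash G)^2$. Define a one-parameter subgroup $a_s$ of $\mathbf G$ by
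\[ \omega(a_s)\varphi(u,u')=\varphi(u\cosh s-u'\sinh s,\ u'\cosh s-u\sinh s). \]
The substitution preserves $\q(u)-\q(u')$, and $a_s$ commutes with all $\iota(b,b)$. We fix $t>0$ by
\[ \cosh^2t=k. \]

We lift $f$ to $G$ in the usual way and normalize the Haar measure so that the lift has norm $1$. Let $f_b(g)=f(gb)$. The lift is a lowest weight vector of weight $k$. For any such unit vector, the component of weight $k+2j$ of its translate by $b$ has squared norm
\begin{equation}\label{eq:coherent}
\binom{k+j-1}{j}(1-|z_b|^2)^k|z_b|^{2j},\qquad z_b=\frac{b\cdot i-i}{b\cdot i+i}.
\end{equation}
Let $\Omega\subset G$ be the compact set where $|z_b|\leq1/2$. For an automorphic function $F$ of moderate growth define
\[ J_b(F)=\int_{\mathcal Y}\bigl\langle F(\iota(g,g')a_t),\,f_b(g)\otimes\overline{f_b(g')}\bigr\rangle\,\mathrm dg\,\mathrm dg',\qquad J(F)=\int_\Omega J_b(F)\,\mathrm db. \]

\begin{lem}\label{lem:doubling}
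We have $J(\theta_M^{(2)})=j_k\,(T_Mf,f)$, where $j_k\asymp_mk^{\kappa-3}$ depends only on $m$ and $k$.
\end{lem}
\begin{proof}
Let $(\varphi_\alpha)$ be the orthonormal basis of Hermite functions of $L^2(V_\R)$. Then $\varphi_\alpha$ has weight $\kappa+|\alpha|$. The functional $\varphi\mapsto(\theta_M(\cdot\,;\varphi),f)$ vanishes on all weights other than $k$ and on the image of the raising operator. The orthogonal complement of these is $\Harm\,e^{-\pi|u|^2}$. So the functional is the scalar product with the lowest weight vector
\[ \psi=\sum_i(f,\theta_{M,P_i})\,P_i\,e^{-\pi|u|^2},\qquad \|\psi\|^2=\nu_k(T_Mf,f). \]
Let $r=\tanh t$, so that $1-r^2=1/k$. By Mehler's formula, $\omega(a_t)$ maps the Gaussian on $V_\R^2$ to $(2k)^{-\kappa}\sum_\alpha r^{|\alpha|}\varphi_\alpha\otimes\varphi_\alpha$, with convergence in the Schwartz space. With \eqref{eq:coherent} this gives
\[ J_b(\theta^{(2)}_M)=(2k)^{-\kappa}\sum_\alpha r^{|\alpha|}|\langle\varphi_\alpha,\omega(b)\psi\rangle|^2=(2k)^{-\kappa}\,r^h\Bigl(\frac{1-|z_b|^2}{1-r^2|z_b|^2}\Bigr)^k\|\psi\|^2. \]
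For $b\in\Omega$ the two middle factors lie between $c$ and $1$. Now use \eqref{eq:addition}.
\end{proof}

\subsection*{Truncation}

Let $F=\theta_L^{(2)}-\theta_M^{(2)}$. For a primitive row vector $v\in\Z^4$ let $n_v(s)\in\mathbf G$ be the one-parameter group of symplectic transvections along $v$, and put
\[ F_v(\bg)=\frac1N\int_0^NF(n_v(s)\bg)\,\mathrm ds. \]
Then $F_{v\gamma}(\bg)=\rho_\D^{(2)}(\gamma)^{-1}F_v(\gamma\bg)$ for $\gamma\in\mathrm{Mp}_4(\Z)$. If $v=(0,0,d',d)$, then $n_v(s)$ multiplies the term $(\lambda,\mu)$ of $F$ by $e(s\q(d'\lambda+d\mu))$. So in this case $F_v$ consists of the terms $(\lambda,\mu)=(d\nu,-d'\nu)$ with $\nu\neq0$ in $L'$ or $M'$. The two terms $(0,0)$ cancel.

Fix a smooth function $\chi:\R_{\geq0}\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. We define automorphic functions
\[ E(\bg)=\sum_{\pm v}\chi(|v\bg|^2)F_v(\bg),\qquad R=F-E. \]
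Let $\|\cdot\|_{C^1}$ be the supremum of a function and of its right derivatives along a fixed basis of $\mathfrak{sp}_4$.

\begin{lem}\label{lem:bounded}
We have $\|R\|_{C^1}\ll1$. The sum of the absolute values of the terms of $E$ has moderate growth.
\end{lem}
\begin{proof}
We may assume that $Y$ is Minkowski reduced with diagonal entries $y_2\geq y_1\geq\sqrt3/2$. By \eqref{eq:gaussian} only vectors $v=(0,0,d',d)$ then contribute to $E$, and for these $|v\bg|^2=Y[(d,-d')]/\det Y$. For a pair $\underline\lambda=(\lambda,\mu)$ put
\[ Q=\tr(Y(\underline\lambda,\underline\lambda))\geq\tfrac12(y_1|\lambda|^2+y_2|\mu|^2). \]
The corresponding terms of $E$ and $R$ and their right derivatives are $\ll_m\det(Y)^{\kappa/2}(1+Q)e^{-\pi Q}$. Moreover $\sum_{\underline\lambda}e^{-Q}\ll1$, because the lattices have minimum $\q\geq1/N$. This gives the second claim.

A pair contributes to $R$ or its derivatives only if $\lambda,\mu$ are linearly independent, or if $\underline\lambda=(d\nu,-d'\nu)\neq0$ and $Y[(d,-d')]\geq\det(Y)/4$. In both cases $Q\geq c\sqrt{\det Y}/N$, so that $\det(Y)^{\kappa/2}e^{-Q}\ll1$. This gives the first claim.
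\end{proof}

\begin{lem}\label{lem:cusp}
We have $J(E)\ll k^{\kappa-3}[f]^2$.
\end{lem}
\begin{proof}
Fix $b\in\Omega$. In $J_b(E)$ we substitute $(gb^{-1},g'b^{-1})$ for $(g,g')$. This replaces $f_b$ by $f$ and $a_t$ by $\mathbf b=a_t\iota(b,b)^{-1}$. We then unfold the sum over $v$, which is justified by Lemma \ref{lem:bounded}. The orbits of $\Gamma\times\Gamma$ are represented by $v=(0,0,d',d)$ with coprime $d,d'\geq0$. We use Iwasawa coordinates $(\tau,\vartheta)$ for $g$ and $(\tau',\vartheta')$ for $g'$. The cut-off $\chi$ does not depend on $\Rep\tau$ or $\Rep\tau'$. If $dd'=0$, then $F_v$ is also independent of one of these variables, and the integral vanishes because $f$ is cuspidal.

Let $d,d'\geq1$. The stabilizer of $v$ in $\mathrm{SL}_2(\Z)^2$ consists of the pairs of integral translations. Let $c(z)$ be the coefficients of $\theta_{L,1}-\theta_{M,1}$. Integration over $\Rep\tau$ and $\Rep\tau'$ pairs the vectors $\nu$ of type $z$ with $c_f(dz)$ and $c_f(-d'z)$. Since the Gaussian is $\Ort(V_\R)$-invariant, the orbit contributes at most a constant times
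\begin{equation}\label{eq:orbit}
\sum_z|c(z)c_f(dz)c_f(d'z)|\int\chi\cdot(yy')^{\frac{\kappa+k}2}e^{-2\pi(|dz|y+|d'z|y')}\,\bigl|\Psi(d\sqrt y\,\nu,-d'\sqrt{y'}\nu)\bigr|\,\frac{\mathrm dy\,\mathrm dy'}{(yy')^2}\,\mathrm d\vartheta\,\mathrm d\vartheta'.
\end{equation}
Here $\nu\in V_\R$ is any vector with $\q(\nu)=|z|$. The function $\Psi$ is $\omega(\iota(\mathsf k_\vartheta,\mathsf k_{\vartheta'})\mathbf b)\varphi_0$, where $\mathsf k_\vartheta$ is the rotation by $\vartheta$.

We bound $\Psi$ using \eqref{eq:gaussian}. For $b=1$, direct multiplication shows that $Y^{-1}$ has eigenvalues $\cosh2t\pm\sinh2t\cos(\vartheta-\vartheta')$ on the vectors $(1,\pm1)$. Put $\Lambda=1+k|\sin(\vartheta-\vartheta')|$. The larger eigenvalue has size $k$ and the smaller one has size $\Lambda^2/k$. Passing to $b\in\Omega$ changes the quadratic form $Y^{-1}$ by a bounded factor. Hence
\begin{equation}\label{eq:Psi}
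\Psi(u,u')\ll_m\Lambda^{-\kappa}\exp\bigl(-ck\Lambda^{-2}(|u|-|u'|)^2\bigr).
\end{equation}
On the support of $\chi$ we have $d'^2/y+d^2/y'=|v\iota(g,g')|^2\leq Ck$, so that $y,y'\geq c/k$.

We substitute $s^2=2|dz|y$ and $s'^2=2|d'z|y'$, so that $s,s'$ are the lengths of the two arguments of $\Psi$. Then
\[ |c_f(dz)|\,y^{\frac{\kappa+k}2}e^{-2\pi|dz|y}\,\frac{\mathrm dy}{y^2}=2\,|a_f(dz)|\,(2|dz|)^{\frac{1-\kappa}2}\,w(s)\,\mathrm ds,\qquad w(s)=s^{\kappa-2}\,\frac{(2\pi s^2)^{\frac{k-1}2}e^{-\pi s^2}}{\sqrt{\Gamma(k-1)}}. \]
For $j=0,2$ the Gamma integral gives $\int_0^\infty s^{2j}w(s)^2\,\mathrm ds\ll_mk^{\kappa-3/2+j}$. Therefore
\[ \int_{s^2\geq c|dz|/k}w(s)^2\,\mathrm ds\ll_mk^{\kappa-3/2}(1+|dz|/k^2)^{-2}. \]
As a convolution kernel in $s-s'$, the right-hand side of \eqref{eq:Psi} has $L^1$-norm at most $C\Lambda^{1-\kappa}k^{-1/2}$. Since $\kappa>2$, the integral of $\Lambda^{1-\kappa}$ over $\vartheta,\vartheta'$ is $\ll_m1/k$. We apply Young's inequality to \eqref{eq:orbit}, sum over $d,d'$ and obtain
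\[ J_b(E)\ll k^{\kappa-3}\sum_z|c(z)|\,|z|^{1-\kappa}\Bigl(\sum_{d\geq1}d^{1-\kappa}\frac{|a_f(dz)|}{1+|dz|/k^2}\Bigr)^2. \]
By Corollary \ref{cor:difference} and the Cauchy--Schwarz inequality, the sum over $z$ is
\[ \ll\sum_x\frac{|a_f(x)|^2\,|x|^{-1/2-2\delta}}{(1+|x|/k^2)^2}\sum_{dz=x}d^{2-\kappa+4\delta}. \]
The exponent of $d$ is negative, and $d$ divides $N|x|$. So the inner sum is $O(|x|^\delta)$ by the divisor bound.
\end{proof}

\subsection*{The bounded part}

The next lemma is an effective case of the theorem of Eskin and McMullen \cite{EM}, cf.\ \cite{BO}. We recall their argument because we need it for functions without compact support.

\begin{lem}\label{lem:equidistribution}
Let $\psi$ be a $C^1$-function on $\mathcal X$. The mean value of $\psi(\iota(g,g')a_t)$ over $\mathcal Y$ differs from the mean value of $\psi$ over $\mathcal X$ by at most $Ck^{-c}\|\psi\|_{C^1}$.
\end{lem}
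\begin{proof}
Let $\|\psi\|_{C^1}=1$. The eigenvalues of $\Ad(a_t^{-1})$ are $e^{2t}$, $1$ and $e^{-2t}$. Let $\mathfrak p$ be the sum of the last two eigenspaces. The group $H=\mathrm{SL}_2(\R)^2$ is the fixed group of an involution that inverts $a_t$, so $\mathfrak{sp}_4=\operatorname{Lie}H+\mathfrak p$. Hence every element of a small $\epsilon$-ball around $1$ is a product $\mathbf{hp}$, with $\mathbf h\in H$ and $a_t^{-1}\mathbf pa_t$ within $C\epsilon$ of $1$.

With an error $C\epsilon$ we may therefore convolve the measure of $\mathcal Y$ with a bump function on this ball. With the same error we may discard the part of $\mathcal Y$ of height above $1/\epsilon$, and convolve $\psi$ with the bump function. The integral is then a matrix coefficient at $a_t$ of two functions whose Sobolev norms of a fixed order are at most $C\epsilon^{-C}$. Matrix coefficients of smooth vectors orthogonal to the constants decay exponentially in $t$ \cite{Oh}. The total error is at most $C(\epsilon+\epsilon^{-C}k^{-c})$, and we take for $\epsilon$ a small power of $1/k$.
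\end{proof}

\begin{lem}\label{lem:bulk}
For every automorphic $C^1$-function $R$ we have $|J(R)|\leq Ck^{-1/2-c}\|R\|_{C^1}$.
\end{lem}
\begin{proof}
Let $\|R\|_{C^1}=1$. By \eqref{eq:coherent} we have $\int_G|(f_b,f)|\,\mathrm db\leq C/k$. So for any bounded family of vectors $u_b$,
\begin{equation}\label{eq:bessel}
\Bigl\|\int_\Omega u_b\otimes\overline{f_b}\,\mathrm db\Bigr\|\leq Ck^{-1/2}\sup_b\|u_b\|.
\end{equation}
This already gives the bound $Ck^{-1/2}$. To improve it we localize $R$ spectrally with respect to a unipotent group.

For $Z\in\mathfrak{sl}_2$ let $Z^+$ be the component of $\mathrm d\iota(Z,0)$ in the $e^{2t}$-eigenspace of $\Ad(a_t^{-1})$, and put $n(Z)=\exp(4Z^+)$. This is a homomorphism on the additive group $\mathfrak{sl}_2$, and $a_s^{-1}n(Z)a_s=n(e^{2s}Z)$. We have $(Z^+)^2=0$ and $|e^{2t}-4k|\leq3$. Expanding the exponential, we see that replacing $n(Z)$ by $a_t^{-1}\iota(\exp(Z/k),1)a_t$ changes $R(\bg n(Z))$ by at most $C(1+|Z|)^3/k$.

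Since $f$ has lowest weight $k$, its derivative along $Z$ is $ik\xi_1(Z)f$ plus a vector of norm at most $C|Z|\sqrt k$. Here $\xi_1$ is a fixed real linear form that is invariant under rotations. Put $\xi_b=\xi_1\circ\Ad(b^{-1})$. By Duhamel's formula the right translate of $f_b$ by $\exp(-Z/k)$ differs from $e^{-i\xi_b(Z)}f_b$ by at most $C|Z|k^{-1/2}$ in norm, for $b\in\Omega$. Substituting $g\exp(-Z/k)$ for $g$ and using \eqref{eq:bessel}, we get
\begin{equation}\label{eq:equivariance}
\Bigl|J\bigl(R(\,\cdot\,n(Z))\bigr)-\int_\Omega e^{i\xi_b(Z)}J_b(R)\,\mathrm db\Bigr|\leq C(1+|Z|)^3k^{-1}.
\end{equation}

Let $Q$ be the invariant quadratic form on $\mathfrak{sl}_2^*$ with $Q(\xi_b)=1$ for all $b$, and let $0<\epsilon<1/2$. Choose a Schwartz function $\eta$ on $\mathfrak{sl}_2$ whose Fourier transform $\hat\eta(\xi)=\int\eta(Z)e^{i\xi(Z)}\mathrm dZ$ takes values in $[0,1]$, equals $1$ at the $\xi_b$ with $b\in\Omega$, and is supported where $|Q-1|\leq\epsilon$. A product of a fixed bump function in $\xi$ and one in $(Q(\xi)-1)/\epsilon$ will do, and it gives $\int|\eta(Z)|(1+|Z|)^3\,\mathrm dZ\leq C\epsilon^{-C}$. Put $R_\eta=\int\eta(Z)R(\,\cdot\,n(Z))\,\mathrm dZ$, so that $\|R_\eta\|_{C^1}\leq C\epsilon^{-C}$.

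By \eqref{eq:equivariance} we have $|J(R)-J(R_\eta)|\leq C\epsilon^{-C}k^{-1}$. We estimate $J(R_\eta)$ by the Cauchy--Schwarz inequality, using \eqref{eq:bessel} and Lemma \ref{lem:equidistribution} for $|R_\eta|^2$. This gives
\begin{equation}\label{eq:almost}
|J(R)|\leq Ck^{-1/2}\bigl(\|R_\eta\|_{L^2(\mathcal X)}+\epsilon^{-C}k^{-c}\bigr).
\end{equation}

The group $\mathbf G$ acts unitarily on square-integrable automorphic functions. Let $\Pi$ be the spectral projection of the abelian group $\{n(Z)\}$ for the set $|Q-1|\leq\epsilon$. Then $\|R_\eta\|\leq\|\Pi R\|$. Conjugation by $a_s$ scales $Q$ by $e^{\pm4s}$, so the projections $a_s^{-1}\Pi a_s$ with $s\in\epsilon\Z$ are mutually orthogonal. Hence there is an $s\in[0,\sqrt\epsilon]$ with $\|\Pi a_sR\|\leq\epsilon^{1/4}\|R\|$. It follows that
\[ \|\Pi R\|\leq\|\Pi a_sR\|+\|a_sR-R\|\leq C\epsilon^{1/4}. \]
We insert this into \eqref{eq:almost} and take for $\epsilon$ a small power of $1/k$.
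\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:comparison}]
By Lemmas \ref{lem:doubling}, \ref{lem:bounded}, \ref{lem:cusp} and \ref{lem:bulk},
\[ ((T_L-T_M)f,f)=j_k^{-1}\bigl(J(E)+J(R)\bigr)\ll[f]^2+k^{-(m-5)/2-c}.\qedhere \]
\end{proof}

\section{The space of theta series}\label{sec:space}

In this section we prove the main theorem and then show that its hypotheses on the rank and on the weight are needed.

\begin{thm}\label{thm:main}
\mainTheorem
\end{thm}
\begin{proof}
We know that $\Theta_k(\LL)\subset\Sk(\LL)$. Suppose that $f\in\Sk(\LL)$ has norm $1$ and is orthogonal to $\Theta_k(\LL)$. We have to show that $k\leq C_mN^C$.

Let $a$ be equal to $a_f$ for $|x|\leq\sqrt k$ and to $0$ elsewhere. By Lemma \ref{lem:meansquare} the functions $a$, $Aa$ and $Ba$ have $\ell^2$-norm $O(1)$. Let $1\leq X\leq\sqrt k$ and $|x|\leq X$. If $x\notin\RR(\LL)$, then $Ba(x)=Ba_f(x)=0$. If $x\in\RR(\LL)$, then $(f,\theta_{M,P_\lambda})=0$ for some $M\in\LL$ and some primitive $\lambda\in M'$ of type $x$. In this case Lemma \ref{lem:zonal} gives $Aa(x)\ll X^{Cm}k^{-\delta}$. Since $\langle x\rangle\geq|x|$, Lemma \ref{lem:positive} yields
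\[ \sum_x\langle x\rangle^{-\delta}|a(x)|^2\ll X^{Cm}k^{-\delta}+X^{-\delta}. \]
If $X$ is a small absolute power of $k$, the right-hand side is $O(k^{-cm})$. So the indices with $|x|\leq\sqrt k$ contribute $O(k^{-cm})$ to $[f]^2$. By Lemma \ref{lem:meansquare}, a dyadic range $T<|x|\leq2T$ with $T\geq\sqrt k$ contributes
\[ \ll(1+T/k)\,T^{-1/2-\delta}(1+T/k^2)^{-2}\ll T^{-\delta}. \]
Hence $[f]^2\ll k^{-cm}$.

Now choose $L\in\LL$. Then $T_Lf=0$ and $f\in\Sk^\loc$. Propositions \ref{prp:gap} and \ref{prp:comparison} give
\[ 1\ll(\Phi f,f)=\E_M\,((T_M-T_L)f,f)\ll k^{-cm}.\qedhere \]
\end{proof}

\subsection*{Rank four}

For $\LL=\{L\}$ we write $\Theta_k(L)$, $\Sk(L)$ and $\RR(L)$. In rank $4$, eigenforms with complex multiplication can cause a further obstruction.

\begin{prp}\label{prp:rank4}
Let $L=A_2(3)\oplus A_2(3)$. Then $\Theta_k(L)\neq\Sk(L)$ for all large $k\equiv4\bmod12$.
\end{prp}
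\begin{proof}
Let $\mathcal O=\Z[\zeta_3]\oplus\Z[\zeta_3]j$ with $j^2=-1$ and $jz=\bar zj$. This is a maximal order of class number one in the definite quaternion algebra of discriminant $3$. Let $\nr$ be the reduced norm and $\varpi=\sqrt{-3}$. With $\q=\nr/9$ we have $L\cong\varpi^3\mathcal O$ and $L'=\mathcal O$.

Let $\xi$ be a character of order $4$ of $(\mathcal O/\varpi\mathcal O)^\times=\mathbb F_9^\times$. Then $\xi(-1)=\xi(\zeta_3)=1$ and $\xi(j)=-1$. Let $\varrho$ be the irreducible unitary representation of $\mathcal O_\R^\times/\R^\times=\mathrm{SO}(3)$ of dimension $h+1$, where $h=k-2$. The harmonic polynomials of degree $h$ are the functions $P_\Xi(u)=\nr(u)^{h/2}\tr(\Xi\varrho(u))$, with $\Xi$ an endomorphism of the space of $\varrho$. For $3\nmid n$ put
\[ t(n)=\frac1{12}\sum_{u\in\mathcal O,\ \nr(u)=n}\xi(u)\varrho(u). \]
The operator $t(1)$ is the projection to the subspace on which $\mathcal O^\times/\{\pm1\}\cong S_3$ acts by the sign character. Since $h\equiv2\bmod12$, the character formula shows that this subspace has the odd dimension $(h+4)/6$.

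As the class number is one, this subspace is the space of quaternionic automorphic forms of weight $\varrho$ that are unramified outside $3$ and transform by $\xi^{\pm1}$ under $\mathcal O_3^\times$. The $t(n)$ are its Hecke operators. They are self-adjoint and span a commutative algebra. The local component at $3$ of an eigenform is the two-dimensional representation induced from $\xi$, which contains $\xi$ and $\xi^{-1}$ once each. By strong multiplicity one \cite{JL} the joint eigenspaces are therefore lines. Thus $t(n)=\sum_i\lambda_i(n)\Pi_i$, with orthogonal projections $\Pi_i$ of rank one and linearly independent sequences $\lambda_i$.

Conjugation by $\varpi$ induces the Frobenius on $\mathbb F_9$. Hence the involution $\varrho(\varpi)$ conjugates $t(n)$ to $\bigl(\frac n3\bigr)t(n)$. It permutes the eigenlines, and it fixes one of them because their number is odd. Say $\varrho(\varpi)\Pi_1=\varepsilon\Pi_1$ with $\varepsilon=\pm1$.

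For $f\in\Sk(\D)$ and $3\nmid n$ define, summing over the $\gamma\in\mathcal O/\varpi^3\mathcal O$ that give an index,
\[ \alpha_f(n)=\frac{n^{-h/2}}{12}\sum_\gamma\xi(\gamma)\,c_f(\gamma,n/9),\qquad \alpha'_f(n)=\frac{(3n)^{-h/2}}{12}\sum_\gamma\xi(\varpi^{-1}\gamma)\,c_f(\gamma,n/3). \]
For $f=\theta_{L,P_\Xi}$ we find $\alpha_f=\sum_i\tr(\Xi\Pi_i)\lambda_i$ and $\alpha_f'=\sum_i\tr(\Xi\varrho(\varpi)\Pi_i)\lambda_i$. So for every $f\in\Theta_k(L)$, the coefficient of $\lambda_1$ in $\alpha'_f$ is $\varepsilon$ times its coefficient in $\alpha_f$.

Conjugation by $1+j\in\mathcal O_3^\times$ is an isometry $\sigma$ of $\D$. It preserves $\xi(\gamma)$ for units $\gamma$. For $\gamma\in\varpi\mathcal O$ it multiplies $\xi(\varpi^{-1}\gamma)$ by $\xi((1-j)/(1+j))=-1$. Let $M$ be $L$ with its marking twisted by $\sigma$. Passing from $\theta_{L,P_\Xi}$ to $\theta_{M,P_\Xi}$ preserves $\alpha$ and negates $\alpha'$. Hence $\theta_{M,P_\Xi}\notin\Theta_k(L)$ whenever $\tr(\Xi\Pi_1)\neq0$.

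It remains to choose such a $\Xi$ with $\theta_{M,P_\Xi}\in\Sk(L)$. Formula \eqref{eq:siegel} also holds for $m=4$, and here $\sigma_p\geq1-p^{-2}$ for $p\neq3$. So $r^*(x)\geq c|x|$ on $\RR_\loc$, while $|r_L^*(x)-r^*(x)|\leq C|x|^{3/4}$ by Lemma \ref{lem:pointwise} in weight $2$. Hence there is an $n_0$ such that every $x\in\RR_\loc$ with $|x|>n_0$ lies in $\RR(L)$. It is thus enough that $P_\Xi$ vanishes on the vectors of $L'$ with $\q\leq n_0$.

Let $u_1,\dots,u_l$ represent the lines through these vectors. A suitable $\Xi$ exists unless $\Pi_1=\sum_ib_i\varrho(u_i)$ for some $b_i\in\C$. The character of $\varrho$ at a fixed non-trivial rotation is bounded in $h$. Such a relation would therefore give
\[ 1\geq|\tr(\Pi_1\varrho(u_i)^{-1})|\geq(h+1)|b_i|-C\max_{i'}|b_{i'}| \]
for all $i$. For large $h$ this contradicts $\|\Pi_1\|=1$.
\end{proof}

\subsection*{The size of the weight}

\begin{prp}\label{prp:weight}
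Let $L_0$ be a positive-definite even unimodular lattice of rank $m$, let $p\geq C_m$ be a prime and $L=L_0(p)$. Then $\Theta_k(L)\neq\Sk(L)$ for
\[ C_m\,p^{m/(m-2)}\leq k\leq c_m\,p^{m/(m-3)}. \]
\end{prp}
\begin{proof}
Here $N=p$, $|\D|=p^m$ and $L=pL'$. For $M$ in the genus, $M'$ has $\ll_m(1+|x|)^\kappa$ vectors of type $x$ and $\ll_mn^{\kappa-1}$ vectors with $\q=n/p$. Applying \eqref{eq:parseval} with $y_0=1/2$ to $\theta_{M,1}-e^0$, we find that the cusp form $g=\E_M\theta_{M,1}-\theta_{L,1}$ satisfies
\[ \|g\|^2\ll_m\sum_{n\geq1}n^{\kappa-1}(n/p)^{1-\kappa}e^{-n/p}\ll_mp^\kappa. \]

Consider the indices $x=(\gamma,n)$ with $\gamma\neq0$. For these only integers $d$ prime to $p$ occur in $c_g^*(x)=r^*(x)-r_L^*(x)$, each with at most one $z$. By Lemma \ref{lem:meansquare}, the sum of $|c_g^*(x)|^2$ over those with $|x|\leq2X$ is $\ll_mp^\kappa X^\kappa$ for $X\geq1$. In \eqref{eq:siegel} we have $\sigma_p(x)=1$, so that $r^*(x)\gg_mp^{-\kappa}|x|^{\kappa-1}$. The number of such $x\notin\RR(L)$ with $X<|x|\leq2X$ is therefore $\ll_mp^{3\kappa}X^{2-\kappa}$. Using the trivial bound for $|x|\leq p^{m/(m-2)}$, we see that their total number is $\ll_mp^{m+m/(m-2)}$.

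The conditions $c_f^*(0,n)=0$ all hold if the component $f_0$ vanishes, because then $\sum_\gamma f_\gamma=0$ by the transformation under $S$. As $f_0$ is a cusp form for $\Gamma_0(p)$, this amounts to at most $Cpk$ linear conditions. The dimension formula \cite{Bo} gives $\dim\Sk(\D)\geq cp^mk$ for $k\geq C$. So $\dim\Sk(L)\geq cp^mk$ in the stated range, whereas $\dim\Theta_k(L)\leq\dim\Harm\ll_mk^{m-2}$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section we return to the settings of M\"uller and Waldspurger.

\subsection*{Lattices that split a hyperbolic plane locally}

\begin{cor}\label{cor:codim}
Let $m\geq5$, and suppose that the lattices of $I\!I_{m,0}(\D)$ split a hyperbolic plane over every $\Z_p$. Let $\LL$ be a non-empty set of marked lattices and $\mathcal E=\I\setminus\RR(\LL)$.
\begin{enumerate}
\item[(i)] Every $x\in\mathcal E$ satisfies $|x|\leq C_mN^C$. For $k\geq C_mN^C$ the codimension of $\Theta_k(\LL)$ in $\Sk(\D)$ is at most $|\mathcal E|$.
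\item[(ii)] For large $k$ the codimension equals the number of sets $\{x,-x\}\subset\mathcal E$, where those with $x=-x$ are omitted if $k-m/2$ is odd.
\end{enumerate}
In particular, $\Theta_k(\LL)=\Sk(\D)$ for all large $k$ if and only if $\mathcal E$ is empty.
\end{cor}
\begin{proof}
Write $L_p=\Z_pe_1\oplus\Z_pe_2\oplus K$, where $e_1,e_2$ is a standard basis of the hyperbolic plane. Given an index $(\gamma,n)$, represent $\gamma$ at $p$ by $u\in K'$. Then $e_1+(n-\q(u))e_2+u$ shows that $(\gamma,n)\in\RR_p$. Thus $\RR_\loc=\I$. For $x\in\mathcal E$ and $L\in\LL$, Lemma \ref{lem:density} and Corollary \ref{cor:difference} give
\[ |x|^{\kappa-1}\ll r^*(x)=r^*(x)-r_L^*(x)\ll|x|^{\kappa/2}. \]
Together with Theorem \ref{thm:main} this proves (i).

For (ii) note that $c_f^*(-x)=(-1)^hc_f^*(x)$. By Lemma \ref{lem:density} each $x\in\mathcal E$ is the type of a primitive $\lambda\in M'$ for some marked lattice $M$. Let $f=\theta_{M,P_\lambda}$. By \eqref{eq:gegenbauer} we have, for $z\in\mathcal E$ and $k\to\infty$,
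\[ Ba_f(z)=|x|^{(1-\kappa)/2}\bigl(1_{z=x}+(-1)^h1_{z=-x}\bigr)+o(1). \]
So for large $k$ there are no further relations among the functionals $f\mapsto c_f^*(x)$ with $x\in\mathcal E$.
\end{proof}

\subsection*{Scalar valued newforms}

For $8\mid m$, Waldspurger \cite[Theorem 1]{Wal} obtains the newforms of level $N$ from all lattices of rank $m$, level $N$ and discriminant $N^2$. One lattice almost suffices.

\begin{cor}
Let $8\mid m$, and let $L$ be a positive-definite even lattice of rank $m$ with discriminant form $(\Z/N\Z)^2$, $\q(a,b)=ab/N$. The forms in $\Sk^{\mathrm{new}}(\Gamma_0(N))$ that can be written as $\sum_{\lambda\in L}P(\lambda)e(\q(\lambda)\tau)$ with $P\in\Harm$ make up a subspace whose codimension is bounded independently of $k$.
\end{cor}
\begin{proof}
By \cite[Theorem 1.1]{SV}, as applied in \cite[Section 7]{M}, there is a linear map $\Sk^{\mathrm{new}}(\Gamma_0(N))\to\Sk(\D)$ whose $0$-component is the identity. All $p$-ranks of $\D$ are at most $2$, so $L$ splits a hyperbolic plane over every $\Z_p$. By Corollary \ref{cor:codim} the preimage of $\Theta_k(L)$ has bounded codimension.
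\end{proof}

\end{document}
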